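\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mo}{\mathrm{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
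\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Finite irreducible linear groups of prime degree]
{Completing the classification of finite irreducible complex linear groups of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. B\'acskai, Flannery, and O'Brien classified the finite irreducible monomial subgroups of $\GL(p,\C)$ up to conjugacy, apart from those whose permutation part has socle $\PSL(d,q)$, where $p=(q^d-1)/(q-1)\geq 13$. We classify the remaining groups, giving a complete and irredundant list by generating sets of monomial matrices. We prove two conjectures of those authors and disprove a third. Using the known simple groups with a character of prime degree, we then list all finite irreducible subgroups of $\GL(p,\C)$ up to conjugacy, for every $p$.
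\end{abstract}

\maketitle

\section{Introduction}

The problem of listing the finite subgroups of $\GL(n,\C)$ goes back to Jordan and Klein. When the degree is a prime $p$, an irreducible group is either primitive or conjugate to a group of monomial matrices. By a \emph{classification} we mean, as in \cite{BFO}, a list that contains exactly one group from each $\GL(p,\C)$-conjugacy class under consideration, with generators for each group.

A monomial group is an extension of a group $A$ of diagonal matrices by a permutation group $T$, its permutation part. B\'acskai, Flannery, and O'Brien~\cite{BFO} classified the finite irreducible monomial subgroups of $\GL(p,\C)$ for all $T$ outside the \emph{projective family}
\[
\SL(d,q)\leq T\leq \Sigma\mathrm{L}(d,q),\qquad p=(q^d-1)/(q-1).
\]
Within that family they gave lists for $p\leq 7$. In general neither the possible groups $A$ nor their extensions by $T$ were determined. The earlier work of Dixon and Zalesskii~\cite{DZII} on monomial subgroups of $\SL(p,\C)$ is incomplete at the same place.

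We settle the projective family. Let $q=r^e$ with $r$ prime, and let $f=|T:\SL(d,q)|$. Away from the prime $r$, the diagonal subgroups for $T$ are the same as those for $\Sym(p)$. At $r$ they correspond to the integer solutions of an explicit system of inequalities (Theorem~\ref{AllModules}). Unless $T=\SL(3,2)$, the extensions of each $A$ are parametrized, up to diagonal conjugacy, by the same group $C_{r^{e/f}-1}\times C_f$ (Proposition~\ref{H1}). We write down three monomial matrices that generate each extension modulo $A$, and decide irreducibility and conjugacy (Theorem~\ref{Main}). The finite irreducible monomial subgroups of $\GL(p,\C)$ are thereby classified for every prime $p$ (Theorem~\ref{AllMonomial}). Of the three conjectures in \cite[\S 10]{BFO}, the first two are true and the third is false.

All finite irreducible subgroups of $\GL(p,\C)$ are classified in \cite{BFO} for $p\leq 3$, and doing this for $p\leq 11$ is proposed there as a goal. In Section~\ref{Primitive} we treat every $p$. That section rests on the description of the primitive groups up to isomorphism by Dixon and Zalesskii~\cite{DZI}; what we add is the passage to conjugacy classes in the full general linear group. Its lists are less explicit than the monomial ones: some generators are specified through standard representations of simple groups, whose matrices we do not reprint.

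Our starting point at the prime $r$ is the submodule structure of the permutation module on projective points, found by Bardoe and Sin~\cite{BS}. Abdukhalikov studied the invariant lattices in this module for prime $q$~\cite{Ab1}, and the lattices and modules over local rings arising from the action on vectors for arbitrary $q$~\cite{Ab2,Ab3}. Theorem~\ref{Lattices} is a close relative of his results. We prove it in full, in the form that the classification needs, using an estimate modelled on those of Wan~\cite{Wan} and Chandler, Sin, and Xiang~\cite{CSX}. The extension problem is solved by a vanishing theorem for first cohomology (Theorem~\ref{Vanishing}), whose proof uses torus weights in the manner of Cline, Parshall, and Scott~\cite{CPS}. The lists of transitive groups and of primitive linear groups of prime degree depend on the classification of finite simple groups.

\section{Preliminaries}

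Our notation mostly follows \cite{BFO}. Throughout, $p\geq 5$ unless we say otherwise.

\begin{notation}
$\Mo(p,\C)$ is the group of monomial matrices, with rows and columns indexed by $\Z/p\Z$. We identify $g\in\Sym(p)$ with the matrix having $1$ in each position $(i,ig)$, and $s$ is the cycle $i\mapsto i+1$. Let $D$ be the group of diagonal matrices of finite order, $X=D\cap\SL(p,\C)$, and $Z$ the scalar subgroup of $D$. Put
\[
z_m=\exp(2\pi\mathrm{i}/m)1_p,\qquad Z_m=\langle z_m\rangle,\qquad X[N]=\{x\in X\mid x^N=1\}.
\]
For $A\leq D$ and a set of primes $\varpi$, the Hall $\varpi$-subgroup of $A$ is $A_\varpi$. A subgroup $G$ of $D\,\Sym(p)$ has \emph{diagonal subgroup} $G\cap D$ and \emph{permutation part} $DG\cap\Sym(p)$.
\end{notation}

The group $X$ has a unique $\langle s\rangle$-submodule $X_{p^j}$ of order $p^j$, with a module generator $x_{p^j}$ given in \cite[\S 3.1]{BFO}. Put $Y_{0,k,0}=Z_{p^k}$ for $k\geq0$, and
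\[
Y_{j,k,l}=\langle x_{p^{j+1}}z_{p^{k+1}}^l,\,X_{p^j},\,Z_{p^k}\rangle\qquad(j,k\geq1,\ 0\leq l<p).
\]
For a prime $\ell\neq p$, let $g_1,\dots,g_v$ be the monic irreducible factors of $1+\mathrm{x}+\dots+\mathrm{x}^{p-1}$ over $\F_\ell$, and let $\hat g_i$ be the corresponding factors over $\Z_\ell$. Let $X^{(i)}_{\ell,n}$ be the subgroup of $X[\ell^n]$ annihilated by $\hat g_i(s)$. Generators for these modules are also given in \cite[\S 3.1]{BFO}.

\begin{theorem}[{\cite[\S 2, Theorem 3.27, Lemma 6.2]{BFO}}]\label{Known}\
\begin{itemize}
\item[(i)] A finite irreducible subgroup of $\Mo(p,\C)$ is $\Mo(p,\C)$-conjugate to a subgroup of $D\,\Sym(p)$ with transitive permutation part. If two such groups are isomorphic, then their permutation parts are conjugate.
\item[(ii)] Let $G\leq D\,\Sym(p)$ be finite, with transitive permutation part and non-scalar diagonal subgroup $A$. Then $G$ is irreducible. If $u\in\GL(p,\C)$, $G^u\leq D\,\Sym(p)$, and $A^u\leq D$, then $u\in\C^\times D\,\Sym(p)$.
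\item[(iii)] If $s\in T\leq\Sym(p)$ and $T$ is non-solvable, then the finite $T$-submodules of $D_{\{p\}}$ are the $Y_{j,k,l}$ such that $p-1$ divides $j$, or $l=0$ and $p-1$ divides $j+1$. They are distinct, and they are $\Sym(p)$-modules.
\item[(iv)] For $\ell\neq p$, the finite $\langle s\rangle$-submodules of $D_{\{\ell\}}$ are the distinct direct products $X^{(1)}_{\ell,n_1}\cdots X^{(v)}_{\ell,n_v}Z_{\ell^c}$, where $n_i,c\geq0$.
\end{itemize}
\end{theorem}

\subsection{The projective family}

Until the end of Section~\ref{Projective}, $p=(q^d-1)/(q-1)$ and $q=r^e$, with $r$ prime.

\begin{lemma}\label{Arithmetic}
The integer $d$ is prime, $e$ is a power of $d$, and $\gcd(d,q-1)=1$. The order of $r$ modulo $p$ is $de$. If $d=2$ then $q$ is even and $q\geq4$.
\end{lemma}
\begin{proof}
We have $p=\prod\Phi_n(r)$, over the divisors $n$ of $de$ that do not divide $e$, and each of these cyclotomic factors exceeds $1$. So every proper divisor of $de$ divides $e$, which gives the first two claims. The rest follows from $p\equiv d\bmod (q-1)$ and $p>q$.
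\end{proof}

Regard $\K=\F_{q^d}$ as an $\F_q$-space, with trace $\Tr\colon\K\to\F_q$. Let $S=\SL(d,q)$ act on $\K$ on the right. Then $S$ is simple, and $\GL(d,q)=S\times\F_q^\times$. Fix $\xi\in\K$ of order $p$. Since $\K^\times=\F_q^\times\times\langle\xi\rangle$, each semilinear bijection $g$ of $\K$ determines a permutation $i\mapsto ig$ and scalars $\alpha_i(g)\in\F_q^\times$ by
\[
\xi^ig=\alpha_i(g)\,\xi^{ig}.
\]
Multiplication by $\xi$ lies in $S$ and induces $s$. Let $\sigma$ be the map $x\mapsto x^r$. As $\sigma^e$ cycles a normal basis, it has determinant $(-1)^{d-1}=1$. So $\Sigma=\langle S,\sigma\rangle$ contains $S$ with index $e$, and acts faithfully on the $p$ points. We identify $\Sigma$ with its image in $\Sym(p)$, which is $N_{\Sym(p)}(S)$; see \cite[Table 1]{BFO}.

\begin{notation}
Let $f$ be a divisor of $e$, and put $q_0=r^{e/f}$, $\tau=\sigma^{e/f}$, and $T=\langle S,\tau\rangle$. Fix $\beta\in\K\setminus\{0,1\}$ of trace $0$, and let $w\in S$ be the transvection $x\mapsto x+\Tr(x)\beta$. Let $\iota$ be the automorphism of $S$ sending an element to the inverse of its adjoint for the form $\Tr(xy)$.
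\end{notation}

Up to conjugacy, the groups $T$ make up the projective family. We have $|T:S|=f$, $N_{\Sym(p)}(T)=\Sigma$, and $s^\iota=s^{-1}$.

\begin{lemma}\label{Generation}
$T=\langle s,w,\tau\rangle$.
\end{lemma}
\begin{proof}
First, $w$ does not normalize $\langle s\rangle$. If $d\geq3$, this is because $w$ fixes more than one point. If $d=2$, then $w$ is an involution fixing the point $0$. The only such involution normalizing $\langle s\rangle$ is $x\mapsto x^q=x+\Tr(x)$, and $\beta\neq1$.

By Kantor's theorem~\cite{Kantor}, a subgroup of $\GL(d,q)$ containing an element of order $q^d-1$ has a naturally embedded normal subgroup $\GL(d/k,q^k)$ for some $k$. Apply this to $\langle s,w\rangle\times\F_q^\times$. Since $d$ is prime and $k=d$ has been excluded, $\langle s,w\rangle=S$.
\end{proof}

\section{Diagonal subgroups}

By Theorem~\ref{Known}, we need only find the finite $S$-submodules of $X_{\{\ell\}}$ for $\ell\neq p$.

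\subsection{The modules of order coprime to $r$}

The following is known; see \cite{Mortimer}.

\begin{lemma}\label{Cross}
If $\ell\notin\{p,r\}$ then the finite $S$-submodules of $X_{\{\ell\}}$ are the $X[\ell^n]$, $n\geq0$.
\end{lemma}
\begin{proof}
It is enough to show that the module of vectors with sum zero in $\overline{\F}_\ell^{\,p}$ is irreducible. A non-zero submodule $M$ has no non-zero fixed vector, so is faithful. Let $Q$ be the group of transvections with a given hyperplane as axis. This abelian $r$-group fixes the points of the hyperplane and is regular on the other points. Hence each non-trivial character of $Q$ occurs exactly once in $\overline{\F}_\ell^{\,p}$. One of them occurs in $M$, and $N_S(Q)$ permutes them transitively, so all occur in $M$. Thus $M$ contains the difference of two points. Now use the $2$-transitivity of $S$.
\end{proof}

\subsection{The modules of $r$-power order}

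We first recall the results of Bardoe and Sin, which hold for every prime power $q=r^e$ and every dimension $n\geq2$.

Put $\langle0\rangle=0$. For an integer $u>0$, let $\langle u\rangle\in\{1,\dots,q-1\}$ be congruent to $u$ modulo $q-1$. Let $x_1,\dots,x_n$ be coordinates on $\F_q^n$. If $0\leq a_i\leq q-1$ and $q-1$ divides $\sum a_i$, then $x^\ba=\prod x_i^{a_i}$ is a function on projective points. Its \emph{type} is $\bh(\ba)=(h_0,\dots,h_{e-1})$, where
\[
h_j=\frac1{q-1}\sum_{i=1}^n\langle r^{e-j}a_i\rangle .
\]
Subscripts $j$ are read modulo $e$. The integer $\lambda_j=rh_{j+1}-h_j$ is the sum of the $j$th base $r$ digits of the $a_i$.

We call $x^\ba$ a \emph{basis monomial} unless $\ba=(0,\dots,0)$ or $(q-1,\dots,q-1)$. The basis monomials form a basis of the module $F_n$ of $\K$-valued functions on points, modulo constants; here $\K$ may be any field containing $\F_q$. Their types make up the set
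\[
\cH_n=\{\bh\in\Z^e\mid 1\leq h_j\leq n-1,\ \ 0\leq rh_{j+1}-h_j\leq n(r-1)\ \text{ for all }j\}.
\]
Order $\cH_n$ componentwise. It is closed under componentwise maximum. Its least element is $\one=(1,\dots,1)$ and its greatest is $(n-1)\one$. An \emph{ideal} is a downward closed subset. Let $\bar S^\lambda$ be the degree $\lambda$ part of $\K[x_1,\dots,x_n]/(x_1^r,\dots,x_n^r)$.

\begin{theorem}[{\cite[Theorems A and B]{BS}; see also \cite[\S\S2, 5]{CSX}}]\label{BardoeSin}
The $\GL(n,q)$-submodules of $F_n$ are the spans of the basis monomials with types in an ideal of $\cH_n$. The basis monomials of type $\bh$ give a basis of a composition factor, which is the tensor product of Frobenius twists
\[
L_n(\bh)=\textstyle\bigotimes_{j=0}^{e-1}(\bar S^{\lambda_j})^{(r^j)} .
\]
\end{theorem}

Now take $n=d$ and $\K=\F_{q^d}$, and write $\cH$, $F$, $L(\bh)$ for $\cH_d$, $F_d$, $L_d(\bh)$. Scalars act trivially, so the $S$-submodules of $F$ are its $\GL(d,q)$-submodules. A permutation $g$ acts on functions by $y^g(x)=y(xg^{-1})$.

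\begin{definition}
Let $\zeta=\xi^{1-q}$. For $k\in\F_p^\times$, define $\bh(k)=(h_0(k),\dots,h_{e-1}(k))$ by
\[
h_j(k)=\frac1p\sum_{i=0}^{d-1}\,(r^{-j}q^ik\bmod p),
\]
where residues are taken in $\{1,\dots,p-1\}$.
\end{definition}

Note that $\bh(rk)$ is a cyclic shift of $\bh(k)$, and that $\bh(-k)=d\one-\bh(k)$.

\begin{lemma}\label{Eigenvalues}
The eigenvalues of $s$ on $L(\bh)$ are the $\zeta^k$ such that $\bh(k)=\bh$, each occurring once. In particular, $k\mapsto\bh(k)$ maps $\F_p^\times$ onto $\cH$.
\end{lemma}
\begin{proof}
The functions $x\mapsto x^{q^i}$, $0\leq i<d$, form a basis of the $\K$-span of the coordinates, and $s$ multiplies them by $\xi^{-q^i}$. So $s$ has one eigenvalue $\xi^{-\sum a_iq^i}$ on $L(\bh)$ for each $\ba=(a_0,\dots,a_{d-1})$ of type $\bh$. The equation $\sum a_iq^i=(q-1)k$ gives a bijection between the exponents of basis monomials and the integers $1\leq k\leq p-1$, and the eigenvalue is $\zeta^k$.

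Multiplication by $q$ modulo $q^d-1$ rotates the digits $a_i$. Adding the $d$ rotations gives $p\sum a_i=(q-1)\sum_i(q^ik\bmod p)$, that is, $h_0(\ba)=h_0(k)$. Multiplication by $r^{-j}$ rotates the base $r$ digits. It replaces each $\lambda_i$ by $\lambda_{i+j}$, and hence $h_0$ by $h_j$.
\end{proof}

Let $R$ be the ring of integers of the unramified extension of $\Q_r$ with residue field $\K$, and let $x\mapsto\hat x$ be the Teichm\"uller lift. Let $\Lambda$ be the module of $R$-valued functions on points, modulo constants, and put $V=\Q\otimes\Lambda$. Thus $\Lambda/r\Lambda=F$. The functions $v_k\colon x\mapsto\hat x^{(q-1)k}$, $k\in\F_p^\times$, form a basis of $\Lambda$, and $v_k^s=\hat\zeta^kv_k$. These eigenvalues are distinct modulo $r$. So the $\langle s\rangle$-invariant full lattices in $V$ are the
\[
\Lambda(n)=\textstyle\bigoplus_k r^{-n(k)}Rv_k,\qquad n\colon\F_p^\times\to\Z .
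\]

\begin{definition}
Put $|\bh|=\sum_jh_j$ and $\delta(\bh,\bh')=\sum_j\max(0,h_j'-h_j)$. A function $\nu\colon\cH\to\Z$ is \emph{admissible} if
\[
\nu(\bh)-\nu(\bh')\leq\delta(\bh,\bh')\qquad\text{for all }\bh,\bh'\in\cH .
\]
\end{definition}

\begin{theorem}\label{Lattices}
$\Lambda(n)$ is $S$-invariant if and only if $n(k)=\nu(\bh(k))$ for some admissible $\nu$.
\end{theorem}
\begin{proof}
For a lattice $\Gamma$ and $t\in\Z$, let $\Gamma_t$ be the image of $r^t\Gamma\cap\Lambda$ in $F$. The eigenvalues of $s$ on $\Lambda(n)_t$ are the $\zeta^k$ with $n(k)\geq t$.

Suppose that $\nu$ is admissible. The lifts $\hat x^\ba$ of the basis monomials form a basis of $\Lambda$. Let $\Gamma$ be the lattice with basis $r^{-\nu(\bh(\ba))}\hat x^\ba$. We show that $\Gamma$ is invariant under $x_1\mapsto x_1+\kappa x_2$ for $\kappa\in\F_q$. By symmetry it is then invariant under $S$.

Fix $\ba$, and put $a=a_1$. For every $i\geq 1$,
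\[
(\widehat{x_1+\kappa x_2})^{a}\equiv(\hat x_1+\hat\kappa\hat x_2)^{aq^i}
=\sum_{u+u'=aq^i}\binom{aq^i}{u}\hat\kappa^u\hat x_1^{u'}\hat x_2^{u}\pmod{r^i}.
\]
Take $i$ so large that the error may be ignored. The term indexed by $u$ contributes a multiple of $\hat x^{\ba'}$ to the image of $\hat x^\ba$, where $a_1'=\langle u'\rangle$, $a_2'=\langle a_2+u\rangle$, and the other exponents are unchanged. Put
\[
c_j=\big(\langle r^{e-j}u\rangle+\langle r^{e-j}u'\rangle-\langle r^{e-j}a\rangle\big)/(q-1).
\]
The function $\langle\,\cdot\,\rangle$ is subadditive. Hence $c_j\geq0$ and $h_j(\ba')-h_j(\ba)\leq c_j$. If $\wt$ denotes the base $r$ digit sum, then $\sum_j\langle r^{e-j}u\rangle=\frac{q-1}{r-1}\wt\langle u\rangle$ and $\wt\langle u\rangle\leq\wt(u)$. Therefore
\[
\delta(\bh(\ba),\bh(\ba'))\leq\sum_jc_j\leq\frac{\wt(u)+\wt(u')-\wt(aq^i)}{r-1}.
\]
By Legendre's formula, the right side is the $r$-adic valuation of $\binom{aq^i}{u}$. Admissibility now shows that $r^{-\nu(\bh(\ba))}$ times this term lies in $\Gamma$, provided that $x^{\ba'}$ is a basis monomial.

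Otherwise $\ba'=(q-1,\dots,q-1)$, of type $d\one$. The relation $\prod(1-\hat x_i^{q-1})=0$ then writes $\hat x^{\ba'}$ in $\Lambda$ as an integral combination of lifted basis monomials. Since $\delta(\bh,\bh')\leq\delta(\bh,d\one)$ for all $\bh'\in\cH$, the conclusion is the same.

So $\Gamma$ is $S$-invariant, and $\Gamma=\Lambda(n)$ for some $n$. Each $\Gamma_t$ is spanned by the basis monomials whose types satisfy $\nu\geq t$. By Lemma~\ref{Eigenvalues}, $n(k)=\nu(\bh(k))$.

Conversely, suppose that $\Lambda(n)$ is $S$-invariant. Each $\Lambda(n)_t$ is a submodule of $F$. By Theorem~\ref{BardoeSin} and Lemma~\ref{Eigenvalues}, the set of $k$ with $n(k)\geq t$ is the preimage of an ideal of $\cH$. Thus $n(k)=\nu(\bh(k))$ for an order-reversing function $\nu$.

Let $\Lambda^\dagger\leq\Lambda$ be spanned by the characteristic functions of hyperplanes. Modulo constants, the composite of the two incidence maps between points and hyperplanes is multiplication by $q^{d-2}$. Hence $q^{d-2}\Lambda\leq\Lambda^\dagger$. So $\Lambda^\dagger$ is an invariant lattice, and its function $\mu\colon\cH\to\Z$ satisfies $-e(d-2)\leq\mu\leq0$.

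Moreover, $\Lambda^\dagger$ is isomorphic to the twist of $\Lambda$ by $\iota$. Since $s^\iota=s^{-1}$ and $\bh(-k)=d\one-\bh(k)$, the submodules of $\Lambda^\dagger/r\Lambda^\dagger$ correspond to the \emph{upward} closed subsets of $\cH$. Repeating the argument above with $\Lambda^\dagger$ in place of $\Lambda$, we see that $\nu-\mu$ is order-preserving, for the function $\nu$ of any invariant lattice.

By the first part of the proof, this applies to the admissible function $\bh\mapsto-|\bh|$. So $-|\bh|-\mu(\bh)$ is order-preserving. Its value at $(d-1)\one$ minus its value at $\one$ is
\[
-e(d-2)+\mu(\one)-\mu((d-1)\one)\leq0,
\]
so it is constant. Consequently $\nu(\bh)+|\bh|$ is order-preserving for every invariant lattice. If $\bh''$ is the componentwise maximum of $\bh$ and $\bh'$, then
\[
\nu(\bh)-\nu(\bh')\leq\nu(\bh)-\nu(\bh'')\leq|\bh''|-|\bh|=\delta(\bh,\bh').\qedhere
\]
\end{proof}

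\subsection{All finite submodules of $D$}

\begin{definition}
Let $\mathcal N$ be the set of admissible functions $\nu\geq0$ that are invariant under cyclic shifts of $\bh$. For each factor $g_i$ over $\F_r$, choose $k_i$ such that $g_i(\zeta^{k_i})=0$. For $\nu\in\mathcal N$, put
\[
X(\nu)=\textstyle\prod_{i=1}^vX^{(i)}_{r,\,\nu(\bh(k_i))}.
\]
Let $\mathcal A^{[\Sigma]}$ be the set of direct products
\[
A=Y_{j,k,l}\times Z_m\times X[N]\times X(\nu),
\]
where $(j,k,l)$ is as in Theorem~\ref{Known}~(iii), $m$ and $N$ are positive integers with $\gcd(m,p)=\gcd(N,pr)=1$, and $\nu\in\mathcal N$.
\end{definition}

The label $(j,k,l,m,N,\nu)$ is determined by $A$, and $A$ is scalar if and only if $j=0$, $N=1$, and $\nu=0$.

\begin{theorem}\label{AllModules}
For every $T$ between $S$ and $\Sigma$, the set of finite $T$-submodules of $D$ is $\mathcal A^{[\Sigma]}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{Known} and Lemma~\ref{Cross}, only $X_{\{r\}}$ remains. Since $X_{\{r\}}\cong D_{\{r\}}/Z_{\{r\}}$, we have $R\otimes_{\Z_r}X_{\{r\}}\cong V/\Lambda$. Extension of scalars takes $\prod_iX^{(i)}_{r,n_i}$ to $\Lambda(n)/\Lambda$, where $n(k)=n_i$ for $k\in k_i\langle r\rangle$. So the finite $\langle s\rangle$-submodules correspond to the functions $n\geq0$ with $n(rk)=n(k)$ for all $k$.

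As $R$ is free over $\Z_r$, a submodule is invariant under a permutation exactly when its extension is. By Theorem~\ref{Lattices}, the $S$-submodules are the $X(\nu)$. They are also $\sigma$-invariant, because $v_k^\sigma=v_{k/r}$.
\end{proof}

\section{First cohomology}

The subgroups of $DT$ with diagonal subgroup $A$ and permutation part $T$ correspond to the complements of $D/A$ in $DT/A$. Their $D$-conjugacy classes therefore correspond to the elements of $H^1(T,D/A)$.

\subsection{The defining characteristic}

The next theorem needs no primality hypothesis.

\begin{theorem}\label{Vanishing}
If $q>2$ is a prime power, $n\geq2$, and $\bh\in\cH_n$, then
\[
H^1(\GL(n,q),L_n(\bh))=0.
\]
\end{theorem}
\begin{proof}
Let $G=\GL(n,q)$, with diagonal subgroup $\Delta$, and let $M=L_n(\bh)$. For $I\subseteq\{1,\dots,n\}$ put $x_I=\prod_{i\in I}x_i^{q-1}$. These are the only monomials fixed by $\Delta$, and $x_I$ has type $|I|\one$. So $M^\Delta=0$ unless $\bh=t\one$ for some $t$, in which case $M^\Delta$ has basis $\{x_I\mid |I|=t\}$. In particular, no $L_n(\bh)$ is the trivial module.

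We first treat the extreme types. The permutation module on points is $\K\oplus F_n$. Since $q>2$, a point stabilizer in $G$ has no quotient of order $r$. Shapiro's lemma gives $H^1(G,\K)=H^1(G,F_n)=0$. Now $L_n(\one)$ is the socle of $F_n$, and the quotient has no trivial composition factor. Hence $H^1(G,L_n(\one))=0$. As $F_n$ is self-dual, its head $L_n((n-1)\one)$ is the dual of $L_n(\one)$, and so is the twist of $L_n(\one)$ by the inverse transpose automorphism. Thus the theorem holds for $\one$ and $(n-1)\one$, in every dimension.

For $J\subseteq\{1,\dots,n\}$ with $|J|\in\{2,3\}$, let $G_J=\GL_J\times\Delta_J$. Here $\GL_J$ is the general linear group on the coordinates in $J$, and $\Delta_J$ consists of the elements of $\Delta$ with entries $1$ in $J$. Since $r$ does not divide $|\Delta_J|$,
\[
H^1(G_J,M)\cong H^1(\GL_J,M^{\Delta_J}).
\]
The module $M^{\Delta_J}$ is the direct sum of submodules $M_{J,I}$, indexed by the sets $I$ disjoint from $J$, where $M_{J,I}$ is spanned by the monomials $x_Iy$ of type $\bh$ with $y$ a monomial in the variables of $J$. Such a $y$ has type $\bh-|I|\one$. By the tensor product formula in Theorem~\ref{BardoeSin}, a non-zero $M_{J,I}$ is either trivial, with $y=1$ or $y=x_J$, or isomorphic to $L_{|J|}(\bh-|I|\one)$.

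We have $\cH_2=\{\one\}$, and the constant tuples in $\cH_3$ are its two extreme elements. By the previous paragraphs, $H^1(G_J,M)=0$ if $|J|=2$, and also if $|J|=3$ and $\bh$ is constant.

A cocycle of $G$ in $M$ defines an affine action of $G$ on $M$, and we must find a fixed point. The group $\Delta$ has a fixed point, which we take as origin. For each pair $J$, the fixed points of $G_J$ form a coset $\Phi_J$ of $M^{G_J}$ in $M^\Delta$. These groups $G_J$ generate $G$. If $\bh$ is not constant then $M^\Delta=0$, and we are done.

Let $\bh=t\one$. For a pair $J$, the decomposition above shows that $M^{G_J}$ is spanned by the $x_I$ with $|I|=t$ and $|I\cap J|\neq1$. So there are scalars $c(I,J)$, defined when $|I|=t$ and $|I\cap J|=1$, such that
\[
\Phi_J=\big\{\textstyle\sum_Im_Ix_I\ \big|\ m_I=c(I,J)\text{ whenever }|I\cap J|=1\big\}.
\]
Suppose that $J$ and $J'$ are distinct pairs that have an element in common, and that each meets $I$ once. A fixed point of $G_{J\cup J'}$ lies in $\Phi_J\cap\Phi_{J'}$, so $c(I,J)=c(I,J')$. Any two pairs meeting $I$ once are linked by at most two such steps. Hence $c(I,J)=c(I)$ is independent of $J$, and $\sum_Ic(I)x_I$ is fixed by $G$.
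\end{proof}

\begin{corollary}\label{DefiningH1}
Suppose that $(d,q)\neq(3,2)$. If $A$ is a finite $T$-submodule of $X_{\{r\}}$, then $H^1(T,X_{\{r\}}/A)=0$.
\end{corollary}
\begin{proof}
We have $H^0(S,L(\bh))=H^1(S,L(\bh))=0$ for all $\bh\in\cH$. For $q>2$ this follows from Theorem~\ref{Vanishing} and its proof, as $\GL(d,q)=S\times\F_q^\times$. If $q=2$, then $d\geq5$ and $L(\bh)$ is an exterior power $\bigwedge^t$, $1\leq t\leq d-1$, of the natural module or its dual. It is known that $H^1(\SL(d,2),\bigwedge^t)=0$ for $d\geq5$; see \cite{Bell,JP}.

Now $R\otimes(X_{\{r\}}/A)$ is a union of finite modules whose composition factors are among the $L(\bh)$. So $H^0(S,X_{\{r\}}/A)$ and $H^1(S,X_{\{r\}}/A)$ vanish. Apply the inflation--restriction sequence.
\end{proof}

\subsection{The other primes}

In the rest of this section and the next, $(d,q)\neq(3,2)$.

\begin{definition}
Let $\Theta$ be the group of characters $\theta$ of $\F_q^\times$ such that $\theta^{q_0-1}=1$. For $\theta\in\Theta$ and $g\in T$, put
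\[
\rho_\theta(g)=\diag\big(\theta(\alpha_i(g))\big)_i\cdot g .
\]
\end{definition}

Since $\theta$ is invariant under the field automorphisms that occur in $T$, the map $\rho_\theta$ is a representation of $T$. It fixes $s$ and $\tau$. The homomorphism $g\mapsto\prod_i\theta(\alpha_i(g))$ is trivial on $S$ and on $\tau$, so $\rho_\theta(g)\in Xg$. From $\alpha_{i\sigma}(g^\sigma)=\alpha_i(g)^r$ we get
\begin{equation}\label{Frobenius}
\rho_{\theta^r}(g)^\sigma=\rho_\theta(g^\sigma).
\end{equation}

\begin{proposition}\label{H1}
Let $A\in\mathcal A^{[\Sigma]}$. For a $T$-submodule $C$ of $D$, write $\overline C=C/(A\cap C)$.
\begin{itemize}
\item[(i)] $H^1(T,\overline{D_{\{p\}}})=H^1(T,\overline{X_{\{r\}}})=0$.
\item[(ii)] If $\ell\neq p$ then $H^1(T,\overline{Z_{\{\ell\}}})=\Hom(T/S,\overline{Z_{\{\ell\}}})$. This is cyclic of order $f$ if $\ell=d$, and is zero otherwise.
\item[(iii)] If $\ell\notin\{p,r\}$ then a power map induces $\overline{X_{\{\ell\}}}\cong X_{\{\ell\}}$. The classes in $H^1(T,X_{\{\ell\}})$ are represented, once each, by the complements $\rho_\theta(T)$ with $\theta\in\Theta$ of $\ell$-power order.
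\end{itemize}
Hence $H^1(T,D/A)\cong C_{q_0-1}\times C_f$.
\end{proposition}
\begin{proof}
(i) The second claim is Corollary~\ref{DefiningH1}. For the first (cf.\ \cite[Proposition 6.5]{BFO}), write $\overline{D_{\{p\}}}=\Q_p^{\,p}/L$ for a lattice $L$, so that $H^1(T,\overline{D_{\{p\}}})\cong H^2(T,L)$. This embeds in the fixed points of $\sigma^e$ on $H^2(P,L)$, where $P=\langle s\rangle$ is a Sylow $p$-subgroup of $T$. The cup product gives
\[
H^2(P,L)\cong H^2(P,\Z)\otimes\hat H^0(P,L).
\]
Now $\sigma^e$ is trivial on the second factor, because $L^P$ consists of constant vectors. It acts on $H^2(P,\Z)\cong\Z/p\Z$ as multiplication by $q^{\pm1}\neq1$. So it has no non-zero fixed points.

(ii) This holds because $S$ is perfect and $f$ is a power of $d$.

(iii) The first claim follows from Lemma~\ref{Cross}. Let $S_0$ be the stabilizer in $S$ of the point $0$. As $S$ is perfect and $D_{\{\ell\}}=X_{\{\ell\}}\times Z_{\{\ell\}}$, Shapiro's lemma gives
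\[
H^1(S,X_{\{\ell\}})\cong H^1(S,D_{\{\ell\}})\cong\Hom(S_0,Z_{\{\ell\}}).
\]
Under this isomorphism $\rho_\theta(S)$ corresponds to $\theta\circ\alpha_0$, for any character $\theta$ of $\F_q^\times$ of $\ell$-power order. Since $S_0\cong\F_q^{d-1}\rtimes\GL(d-1,q)$ and $(d,q)\neq(3,2)$, the map $\alpha_0$ induces $S_0/S_0'\cong\F_q^\times$. This proves the claim for $S$.

There are no non-trivial $S$-fixed points in $X_{\{\ell\}}$. So restriction identifies $H^1(T,X_{\{\ell\}})$ with the $\tau$-invariant classes in $H^1(S,X_{\{\ell\}})$. By \eqref{Frobenius}, these are the classes with $\theta^{q_0}=\theta$.

Finally, $D/A$ is the direct sum of the modules in (i)--(iii).
\end{proof}

\section{Monomial groups with projective permutation part}\label{Projective}

Fix a generator $\gamma$ of $\F_q^\times$. Since $S$ is perfect, $\prod_i\alpha_i(w)=1$. So we may fix integers $t_0,\dots,t_{p-1}$ such that $\alpha_i(w)=\gamma^{t_i}$ and $\sum t_i=0$. For $b\in\Z$, let $\theta_b\in\Theta$ send $\gamma$ to $\exp(2\pi\mathrm{i}\,b/(q_0-1))$.

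\begin{definition}\label{Groups}
Let $A\in\mathcal A^{[\Sigma]}$ have label $(j,k,l,m,N,\nu)$. Let $m_0$ be the largest power of $d$ dividing $m$, and let $N_0$ be the largest divisor of $N$ whose prime factors all divide $q-1$. For $0\leq b<q_0-1$ and $0\leq c<f$, define
\[
y_b=\diag\Big(\exp\frac{2\pi\mathrm{i}\,b\,t_i}{(q_0-1)N_0}\Big)_i,
\qquad
G(A,b,c)=\langle s,\ y_bw,\ \tau z_{fm_0}^c,\ A\rangle .
\]
Let $\mathcal P$ be the set of all these groups. We read $b$ modulo $q_0-1$.
\end{definition}

\begin{proposition}\label{Complete}
$G(A,b,c)$ has diagonal subgroup $A$ and permutation part $T$. Each finite subgroup of $DT$ with permutation part $T$ is $D$-conjugate to $G(A,b,c)$ for exactly one triple $(A,b,c)$. Moreover, $G(A,rb,c)^\sigma=G(A,b,c)$.
\end{proposition}
\begin{proof}
Let $\varpi$ be the set of primes dividing $q-1$. The $N_0$th power map induces a $\Sigma$-isomorphism $X_\varpi/(A\cap X_\varpi)\to X_\varpi$. Pull back the cocycle $g\mapsto\rho_{\theta_b}(g)g^{-1}$ along this isomorphism. Then multiply it by the homomorphism $T/S\to Z_{\{d\}}/Z_{m_0}$ that sends $\tau S$ to the coset of $z_{fm_0}^c$. By Proposition~\ref{H1}, the resulting cocycles represent each element of $H^1(T,D/A)$ once.

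The values of this cocycle at $s$, $w$, $\tau$ are $1$, $y_b$, $z_{fm_0}^c$ modulo $A$. By Lemma~\ref{Generation}, the corresponding complement is $G(A,b,c)/A$. Together with Theorem~\ref{AllModules}, this proves the first two claims. The last follows from \eqref{Frobenius}, since $\sigma$ normalizes $A$ and centralizes $T/S$.
\end{proof}

When $A$ is scalar, conjugacy need not be effected by a monomial matrix. For any character $\theta$ of $\F_q^\times$, let $\chi_\theta$ be the character of $\rho_\theta$ on $S$.

\begin{lemma}\label{Characters}
Let $\theta,\theta'\neq1$. Then $\chi_\theta$ is irreducible, and $\chi_\theta=\chi_{\theta'}$ if and only if $\theta'=\theta$, or $d=2$ and $\theta'=\theta^{-1}$. The $\Aut(S)$-orbit of $\chi_\theta$ consists of the $\chi_{\theta'}$ with $\theta'=\theta^{\pm r^i}$, $i\geq0$.
\end{lemma}
\begin{proof}
The character $\chi_\theta$ is induced from $\theta\circ\alpha_0$, and $S$ is $2$-transitive. By Mackey's formula, the inner product of $\chi_\theta$ and $\chi_{\theta'}$ is the number of true statements among the following two: $\theta=\theta'$; and $\theta\circ\alpha_0=\theta'\circ\alpha_1$ on the stabilizer of the points $0$ and $1$. If $d\geq3$, then $(\alpha_0,\alpha_1)$ maps this stabilizer onto $(\F_q^\times)^2$, so the second statement is false. If $d=2$, the second statement says that $\theta'=\theta^{-1}$, and $\theta\neq\theta^{-1}$ because $q-1$ is odd.

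The group $\Aut(S)$ is generated by $\Sigma$ and $\iota$. The action of $\sigma$ is given by \eqref{Frobenius}. Each $g^\iota$ is conjugate to $g^{-1}$ in $\GL(d,q)$, hence in $S$. So $\iota$ takes $\chi_\theta$ to $\overline{\chi_\theta}=\chi_{\theta^{-1}}$.
\end{proof}

By Lemma~\ref{Arithmetic}, $\Out(S)$ is cyclic, of order $e$ if $d=2$ and $2e$ otherwise.

\begin{definition}
Let $\mathcal P^*$ consist of the $G(A,b,c)\in\mathcal P$ that satisfy one of the following.
\begin{itemize}
\item[(i)] $A$ is non-scalar, and $b$ is the least of the residues $r^ib$ modulo $q_0-1$.
\item[(ii)] $A$ is scalar, $b\neq0$, and $b$ is the least of the residues $\pm r^ib$ modulo $q_0-1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{Main}
Let $T\neq\SL(3,2)$ belong to the projective family. Then $\mathcal P^*$ is a complete and irredundant list, up to $\GL(p,\C)$-conjugacy, of the finite irreducible subgroups of $\Mo(p,\C)$ with permutation part $T$.
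\end{theorem}
\begin{proof}
By Theorem~\ref{Known}~(i) and Proposition~\ref{Complete}, it suffices to decide irreducibility and conjugacy in $\mathcal P$. Suppose that $G(A,b,c)^u=G(A',b',c')$. Then $A^u=A'$, since the diagonal subgroup is the solvable radical.

Let $A$ be non-scalar. By Theorem~\ref{Known}~(ii), $G(A,b,c)$ is irreducible and we may take $u\in D\,\Sym(p)$. The image of $u$ in $\Sym(p)$ normalizes $T$, so $u\in D\Sigma=G(A,b,c)\langle\sigma\rangle D$. Proposition~\ref{Complete} gives $A'=A$, $c'=c$, and $b'\equiv r^ib$ for some $i$. It also shows that all such pairs of groups are conjugate.

Now let $A$ be scalar, so that $A'=A$ and $N_0=1$. Put $\theta=\theta_b$ and $\theta'=\theta_{b'}$. Then
\[
G(A,b,c)=\langle\rho_\theta(S),\ \rho_\theta(\tau)z_{fm_0}^c,\ A\rangle .
\]
If $b=0$, this group preserves the line spanned by the all-ones vector. If $b\neq0$, it is irreducible by Lemma~\ref{Characters}. So assume that $b,b'\neq0$.

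The last term of the derived series of $G(A,b,c)$ is $\rho_\theta(S)$. Hence $\rho_\theta(S)^u=\rho_{\theta'}(S)$. By Lemma~\ref{Characters}, a matrix $u$ with this property exists if and only if $b'\equiv\pm r^ib$ for some $i$. It remains to show that every such $u$ satisfies $G(A,b,c)^u=G(A,b',c)$.

There is $\psi\in\Aut(S)$ such that $\rho_\theta(g)^u=\rho_{\theta'}(g^\psi)$ for all $g\in S$. Regard $T$ as a subgroup of $\Aut(S)$. Since $\Out(S)$ is abelian, $\psi$ normalizes $T$ and centralizes $T/S$. Schur's lemma gives a linear character $\lambda$ of $T/S$ such that
\[
\rho_\theta(g)^u=\lambda(g)\rho_{\theta'}(g^\psi)\qquad(g\in T).
\]
Both $\det\rho_\theta(g)$ and $\det\rho_{\theta'}(g^\psi)$ equal the sign of the permutation $g$, which depends only on $gS$. Thus $\lambda^p=1$. As $f$ divides $p-1$, we get $\lambda=1$. So $\rho_\theta(\tau)^u\in\rho_{\theta'}(\tau)\rho_{\theta'}(S)$, as required.
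\end{proof}

\section{Overview}\label{Overview}

The projective groups of degree less than $13$ are $\Alt(5)$, $\Sym(5)$, and $\SL(3,2)$, all of which are treated in \cite{BFO}. Theorem~\ref{Known}~(i) and Theorem~\ref{Main} therefore give the following.

\begin{theorem}\label{AllMonomial}
Let $p$ be any prime. Take the monomial lists of \cite[\S\S4--9]{BFO} in degree $p$. If $p\geq13$, adjoin the lists $\mathcal P^*$ for all $(d,q)$ with $p=(q^d-1)/(q-1)$ and all divisors $f$ of $e$. The result is a classification of the finite irreducible monomial subgroups of $\GL(p,\C)$.
\end{theorem}

We turn to Conjectures 10.1--10.3 of \cite{BFO}. The first two are parts (i) and (ii) below.

\begin{corollary}\label{Conjectures}
Let $T$ be a non-solvable transitive subgroup of $\Sym(p)$.
\begin{itemize}
\item[(i)] Every finite $T$-submodule of $D$ is an $N_{\Sym(p)}(T)$-module.
\item[(ii)] The number $n_T$ of $D\,\Sym(p)$-conjugacy classes of groups with permutation part $T$ and diagonal subgroup $A$ is the same for every finite $T$-submodule $A$ of $D$. If $T\neq\SL(3,2)$ is projective, then
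\[
n_T=\frac{f^2}{e}\sum_{i=1}^{e/f}\big(r^{\gcd(i,\,e/f)}-1\big).
\]
\end{itemize}
\end{corollary}
\begin{proof}
For $\SL(3,2)$ and for non-projective $T$, see \cite[\S\S7--10]{BFO}. Otherwise (i) is part of Theorem~\ref{AllModules}. A conjugating element in (ii) lies in $D\Sigma$. So by Proposition~\ref{Complete}, $n_T$ is $f$ times the number of orbits of $b\mapsto rb$ on $\Z/(q_0-1)\Z$. The orbit-counting lemma gives the formula.
\end{proof}

The third conjecture asserts that indecomposable $T$-submodules of $D$ are uniserial. It fails, even for modules of order coprime to $p$.

\begin{corollary}\label{Uniserial}
Let $T$ be projective. Every non-trivial finite $T$-submodule of $X_{\{r\}}$ is indecomposable. They are all uniserial if and only if $e(d-2)\leq1$.
\end{corollary}
\begin{proof}
The indicator function $\nu_0$ of $\one$ lies in $\mathcal N$. Every non-zero $\nu\in\mathcal N$ is order-reversing, so $X(\nu_0)\leq X(\nu)$. This gives indecomposability.

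If $d=2$ then $|\cH|=1$. If $d=3$ and $e=1$, then $\cH=\{1,2\}$ and the condition on $\nu$ is $\nu(1)-\nu(2)\in\{0,1\}$. In both cases $\mathcal N$ is a chain. If $e(d-2)\geq2$, then $\nu_1(\bh)=1$ and $\nu_2(\bh)=\max(0,e+2-|\bh|)$ lie in $\mathcal N$. They are incomparable, as we see by evaluating at $\one$ and $(d-1)\one$. So $X(\nu_1)X(\nu_2)$ is not uniserial.
\end{proof}

The first such case is $T=\SL(5,2)$ in degree $31$. Here $\cH=\{1,2,3,4\}$, and $\nu_1$, $\nu_2$ have values $(1,1,1,1)$, $(2,1,0,0)$.

\begin{remark}
If $X(\nu)$ does not contain $X[r]$, then $\nu((d-1)\one)=0$, so the exponent of $X(\nu)$ divides $q^{d-2}$. This bound is attained by $\nu(\bh)=e(d-1)-|\bh|$. Thus $\mathcal N$ is obtained from a finite set by adding non-negative constants.
\end{remark}

\section{Finite complex linear groups of prime degree}\label{Primitive}

Degrees $2$ and $3$ are settled in \cite[\S11]{BFO}, so again $p\geq5$. We list the primitive groups. The first step accounts for scalars.

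\begin{lemma}\label{Scalars}
Let $K\leq\GL(p,\C)$ be finite, with scalar subgroup $Z_n\leq K'$. For a multiple $m$ of $n$ and $\lambda\in\Hom(K,\C^\times)$, put
\[
K(m,\lambda)=\{zg\mid g\in K,\ z\in\C^\times,\ z^m=\lambda(g)\}.
\]
These groups are distinct, and they are all the finite groups $G$ with $\C^\times G=\C^\times K$.
\end{lemma}
\begin{proof}
Such a $G$ has $G'=K'$, so its scalar subgroup is $Z_m$ for a multiple $m$ of $n$. For $g\in K$, the scalars $z$ with $zg\in G$ form a coset of $Z_m$. Hence $\lambda(g)=z^m$ defines a homomorphism, and $G=K(m,\lambda)$. Conversely, any $\lambda$ is trivial on $Z_n$. So $K(m,\lambda)$ has scalar subgroup $Z_m$, and this construction recovers $\lambda$.
\end{proof}

The group $K(m,\lambda)$ is generated by $z_m$ and the matrices $\lambda(g)^{1/m}g$, as $g$ runs over generators of $K$.

Let $\epsilon=\exp(2\pi\mathrm{i}/p)$, and let $E=\langle s,\diag(\epsilon^i)_i\rangle$, an extraspecial group of order $p^3$. Let $W$ be generated by $\diag(\epsilon^{i^2})_i$ and its conjugate by the matrix $[\epsilon^{ij}]_{i,j}$. Then $W\cong\SL(2,p)$ acts naturally on $E/Z_p$, and the normalizer of $E$ in $\GL(p,\C)$ is $\C^\times E\rtimes W$; see \cite{BRW}. We quote the following.

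\begin{theorem}[\cite{DZI}; see also \cite{MZ}]\label{DZ}
Let $G$ be a finite primitive subgroup of $\GL(p,\C)$. Either some conjugate of $\C^\times G$ lies between $\C^\times E$ and $\C^\times EW$, or $G$ has an irreducible non-abelian simple normal subgroup. The non-abelian simple groups with an irreducible character of degree $p$ are those in Table~\ref{Simple}.
\end{theorem}

\subsection{Groups normalizing an extraspecial group}

The subgroups of $\SL(p,\C)$ of this kind were classified in \cite{Kang}.

\begin{definition}
Let $\mathcal E^*$ be the set of groups $(EH)(m,\lambda)$, where
\begin{itemize}
\item $H$ runs over representatives of the conjugacy classes of subgroups of $W$ that are irreducible on $E/Z_p$;
\item $m$ runs over the positive multiples of $p$;
\item $\lambda$ runs over representatives of the $N_W(H)$-orbits on $\Hom(H,\C^\times)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{Extraspecial}
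$\mathcal E^*$ is a classification of the finite primitive groups of the first kind in Theorem~\ref{DZ}.
\end{proposition}
\begin{proof}
Let $\C^\times G=\C^\times K$, where $K=EH$ and $H\leq W$. If $H$ fixes a line of $E/Z_p$, then $G$ has a non-scalar abelian normal subgroup, so is imprimitive. Suppose that $H$ is irreducible. Then $E/Z_p$ is the unique minimal normal subgroup of $K/Z_p$, so every abelian normal subgroup of $K$ is scalar. If $K$ were conjugate to a monomial group, then $K/Z_p$ would embed in $\Sym(p)$. But $p^2$ divides $|K/Z_p|$. Hence $G$ is primitive.

Also $E\leq K'$, so Lemma~\ref{Scalars} applies with $n=p$ and $\Hom(K,\C^\times)=\Hom(H,\C^\times)$. As $O_p(H)=1$, we have $E=O_p(\C^\times G\cap\SL(p,\C))$. Therefore a matrix conjugating one such group to another lies in $\C^\times EW$. Each group is normalized by $\C^\times E$, and $W$ acts in the natural way on the pairs $(H,\lambda)$.
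\end{proof}

Table~\ref{Dickson} counts the choices of $H$ and $\lambda$. It is read off from Dickson's list of the subgroups of $\PSL(2,p)$ and their normalizers~\cite[Chapter XII]{Dickson}. Here $Q_{4n}$ is the dicyclic group of order $4n$, $n\geq2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llcl}
\toprule
$H$ & Condition & Classes & Orbits of $\lambda$\\
\midrule
$C_n$ & $n\geq3$, $n\mid p+1$ & 1 & $\lfloor n/2\rfloor+1$\\
$Q_{4n}$ & $(p\pm1)/2n$ an odd integer & 1 & 4 (2 if $n=2$)\\
$Q_{4n}$ & $(p\pm1)/2n$ an even integer & 2 & 3 (2 if $n=2$)\\
$\SL(2,3)$ & $p\equiv\pm3\bmod8$ & 1 & 3\\
$\SL(2,3)$ & $p\equiv\pm1\bmod8$ & 2 & 2\\
$2\cdot\Sym(4)$ & $p\equiv\pm1\bmod8$ & 2 & 2\\
$\SL(2,5)$ & $p\equiv\pm1\bmod10$ & 2 & 1\\
$\SL(2,p)$ & & 1 & 1\\
\bottomrule
\end{tabular}
\medskip
\caption{Irreducible subgroups of $\SL(2,p)$}\label{Dickson}
\end{table}

\subsection{Groups with a simple normal subgroup}

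For an irreducible character $\chi$ of degree $p$ of a simple group $U$, let $I$ be the stabilizer of $\chi$ in $\Aut(U)$. In Table~\ref{Simple}, $q=r^e$ with $r$ prime. The fourth column describes the $\Aut(U)$-orbits of these characters: there is a single orbit, or one for each orbit $O$ of the stated group on the non-zero residues.

\begin{table}[ht]
\centering\small
\begin{tabular}{cllll}
\toprule
 & $U$ & Condition & Orbits & $|I:U|$\\
\midrule
1 & $\Alt(p+1)$ & & one & 2\\
2 & $\PSL(2,p)$ & $p\geq7$ & one & 2\\
3 & $\mathrm{PSp}(2n,q)$ & $p=\frac{q^n\pm1}{2}$, $n\geq1$, $(n,q)\neq(1,9)$ & one & $e$\\[3pt]
4 & $\mathrm{SU}(n,q)$ & $p=\frac{q^n-(-1)^n}{q+1}$, $n$ prime & $\langle r\rangle$ mod $q+1$ & $2e/|O|$\\[3pt]
5 & $\SL(d,q)$ & $p=\frac{q^d-1}{q-1}$, $q>2$ & $\langle r,-1\rangle$ mod $q-1$ & $2e/|O|$\\[3pt]
6 & $\mathrm{Sp}(6,2)$ & $p=7$ & one & 1\\
7 & $M_{11}$, $M_{12}$ & $p=11$ & one & 1\\
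8 & $M_{24}$, $Co_2$, $Co_3$ & $p=23$ & one & 1\\
\bottomrule
\end{tabular}
\medskip
\caption{Simple groups with a character of degree $p\geq5$}\label{Simple}
\end{table}

The last two columns come from the following known facts, which are in \cite{TZ}, the character tables of $\SL(2,q)$, and \cite{Atlas}.
\begin{itemize}
\item In rows 1 and 2, $\chi$ is the non-trivial constituent of a permutation character of degree $p+1$. It is unique, except that $\Alt(6)$ has two, which are conjugate under $\Aut(U)$.
\item In row 3 there are two Weil characters. A diagonal automorphism interchanges them, and the field automorphisms fix them.
\item In row 4 the characters are the Weil characters indexed by the non-trivial characters of $C_{q+1}$, taken up to inversion if $n=2$. The group $\Out(U)$ is cyclic, of order $e$ if $n=2$ and $2e$ otherwise. A generator acts on the indices as the $r$th power map.
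\item In row 5 the characters are the $\chi_\theta$ of Lemma~\ref{Characters}.
\item In rows 6--8 the character is unique and $\Out(U)=1$, except for $M_{12}$, whose two characters are interchanged by an outer automorphism.
\end{itemize}
Constructions of the Weil representations are given in \cite{Gerardin}.

In every row $I/U$ is cyclic, so $\chi$ extends to $I$. For each orbit, fix $\chi$ and a representation $\rho$ of $I$ that affords an extension of $\chi$. For each divisor $f$ of $|I:U|$, fix $\tau_f\in I$ of order $f$ modulo $U$.

\begin{definition}
Let $\mathcal S^*$ be the set of groups
\[
\langle\rho(U),\ \rho(\tau_f)z_{fm}^c,\ z_m\rangle,\qquad m\geq1,\quad 0\leq c<f,
\]
for all $U$, $\rho$, and $f$ as above, omitting the following cases:
\begin{itemize}
\item[(i)] $U=M_{11}$;
\item[(ii)] $U=\PSL(2,7)$, $p=7$, and $f=1$;
\item[(iii)] row 5, when $f$ divides $e$ and $(r^{e/f}-1)b\equiv0\bmod(q-1)$ for $b\in O$.
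\end{itemize}
\end{definition}

\begin{proposition}\label{AlmostSimple}
$\mathcal S^*$ is a classification of the finite primitive groups of the second kind in Theorem~\ref{DZ}.
\end{proposition}
\begin{proof}
The simple normal subgroup of such a group $G$ is the last term of its derived series. The conjugacy classes of irreducible subgroups isomorphic to $U$ correspond to the $\Aut(U)$-orbits of characters of degree $p$. So we may assume that this subgroup is one of the chosen $\rho(U)$, which is then determined by $G$.

By Schur's lemma, the normalizer of $\rho(U)$ is $\C^\times\rho(I)$. Thus $\C^\times G=\C^\times\rho(J)$, where $J=\langle U,\tau_f\rangle$ for a unique $f$. Lemma~\ref{Scalars}, with $n=1$, shows that $G$ is exactly one of the displayed groups. As $I/U$ is abelian, $\C^\times\rho(I)$ normalizes each of them. Hence no two are conjugate.

Finally, $G$ is imprimitive if and only if $\rho(J)$ is conjugate to a monomial group, necessarily with trivial diagonal subgroup. By \cite[\S\S7--9]{BFO} and Theorem~\ref{Main}, the irreducible monomial groups with trivial diagonal subgroup are $M_{11}$ in degree $11$, $\SL(3,2)$ in degree $7$, and the $G(1,b,c)$ with $b\neq0$. The last of these restrict to $\chi_\theta$ on $S$, where $\theta^{q_0-1}=1$. In row 5 the group $\Out(U)$ is cyclic, so $J$ is determined by $f$. Also, two extensions of $\chi$ to $J$ differ by a linear character, so both or neither are monomial. The imprimitive cases are therefore exactly (i)--(iii).
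\end{proof}

The two kinds of primitive group are distinguished by the socle of $G/Z(G)$. We have proved the following.

\begin{theorem}\label{Everything}
For each prime $p\geq5$, the list of Theorem~\ref{AllMonomial} together with $\mathcal E^*\cup\mathcal S^*$ contains exactly one group from each conjugacy class of finite irreducible subgroups of $\GL(p,\C)$.
\end{theorem}

\section{Verification}

The new lists have not been implemented. We record some comparisons, made by hand, with the cases found by other methods in \cite{BFO}.

For $p=5$, Corollary~\ref{Conjectures} gives $n_T=2$ for both $\Alt(5)$ and $\Sym(5)$, in agreement with \cite[\S\S7--8]{BFO}. For $p=7$, Theorem~\ref{AllModules} gives the chain of $2$-submodules in \cite[\S9.1]{BFO}. Table~\ref{Counts} covers the projective groups with $13\leq p\leq73$. Its last row counts the groups in $\mathcal P^*$ with a given scalar diagonal subgroup. For each non-scalar diagonal subgroup the count is $n_T$.

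\begin{table}[ht]
\centering\small
\begin{tabular}{lcccccccc}
\toprule
$p$ & 13 & 17 & 17 & 17 & 31 & 31 & 73 & 73\\
$(d,q)$ & $(3,3)$ & $(2,16)$ & $(2,16)$ & $(2,16)$ & $(3,5)$ & $(5,2)$ & $(3,8)$ & $(3,8)$\\
$f$ & 1 & 1 & 2 & 4 & 1 & 1 & 1 & 3\\
\midrule
$n_T$ & 2 & 5 & 4 & 4 & 4 & 1 & 3 & 3\\
Scalar & 1 & 3 & 2 & 0 & 2 & 0 & 1 & 0\\
\bottomrule
\end{tabular}
\medskip
\caption{Numbers of extensions}\label{Counts}
\end{table}

The values $n_T=2$ for $\SL(3,3)$ and $n_T=4$ for $\SL(2,16)$ are stated without proof in \cite[\S10]{BFO}. We confirm the first, but the second should be $5$. The orbits of $b\mapsto2b$ modulo $15$ have representatives $0,1,3,5,7$. The groups with $b=1$ and $b=7$ are never conjugate by a monomial matrix, and they are conjugate in $\GL(17,\C)$ only when the diagonal subgroup is scalar.

\end{document}
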